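# Gibbons' conjecture for the p-Laplacian: sharp rigidity, counterexamples, and a half-space theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle Gibbons' conjecture for $-\Delta_pu=f(u)$ in $\mathbb R^N$ for all $1<p<\infty$, all $N$, and all continuous $f$ with finitely many zeros. For $f(u)=u-u^3$ it is true if and only if $p\le2$ or $N\le3$. The counterexamples contain a catenoidal interface. The rigidity results hold for merely continuous $f$, with no monotonicity near $\pm1$ and no condition on the zeros. For double-well potentials we also show that one of the two uniform limits suffices.

## 1. Introduction

Let $N\ge2$, $n=N-1$, $x=(x',y)\in\mathbb R^n\times\mathbb R$, $1<p<\infty$, $p'=p/(p-1)$ and $f\in C([-1,1])$. A *solution* is a $C^1$ weak solution $u:\mathbb R^N\to[-1,1]$ of
$$-\Delta_pu=f(u).\tag{P}$$
Gibbons' conjecture asserts that $u$ depends only on $y$ if
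$$u(x',y)\to\pm1\quad\text{as }y\to\pm\infty,\text{ uniformly in }x'.\tag{G}$$

### Previous results

For $p=2$ the conjecture was proved by Barlow–Bass–Gui [BBG], Berestycki–Hamel–Monneau [BHM] and Farina [Fa]. The standard hypothesis is that $f$ is Lipschitz and nonincreasing near $\pm1$.

Esposito, Farina, Montoro and Sciunzi [EFMS] proved it for $\frac{2N+2}{N+2}<p<2$, assuming
$$f\in C^1,\qquad f(\pm1)=0,\qquad f'(\pm1)<0,\qquad f\text{ has finitely many zeros}.\tag{$h_f$}$$
Le [Le] recently reached $\frac32<p<2$ and weakened $(h_f)$. He also showed that $\frac32$ is the limit of the weighted-space method behind the comparison principles in these proofs. For $p\le\frac32$ and $p>2$, the results I know need further hypotheses on $u$, such as minimality or monotonicity [VSS, FV].

For the Allen–Cahn equation $-\Delta u=u-u^3$, a nonconstant solution whose zero set lies in a half-space is one-dimensional. This is due to Hamel, Liu, Sicbaldi, Wang and Wei [HLSWW] for $N\le3$, and to Lee [Lee] for all $N$.

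### New results

Define $W$ by $W'=-f$ and $\min_{[-1,1]}W=0$. A *layer* is a component $(a,b)$ of $\{t\in(-1,1):W(t)>0\}$. Its *width* is $\int_a^b(p'W)^{-1/p}\,dt\in(0,\infty]$.

**Theorem 1 (rigidity).** *Let $f$ be continuous and let $u$ be a solution satisfying (G). Then $W(\pm1)=0$, and $u$ depends only on $y$ in each of these cases:*

*(a) $N\le3$;*

*(b) every layer has infinite width;*

*(c) $u$ is nondecreasing in $y$.*

**Theorem 2 (counterexamples).** *Let $N\ge4$, let $f$ be continuous with finitely many zeros, and suppose some layer has finite width. If (P), (G) has a solution, then it has one that is not one-dimensional.*

Thus, when $f$ has finitely many zeros and the problem is solvable, the conjecture holds exactly when (a) or (b) holds.

**Corollary 3.** *(i) If $1<p\le2$ and $f$ is any Lipschitz function, every solution satisfying (G) depends only on $y$, and $u_y>0$.*

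*(ii) Suppose $f$ satisfies $(h_f)$ and (P), (G) is solvable, as it is for $f(u)=u-u^3$. Then Gibbons' conjecture is true if and only if $p\le2$ or $N\le3$.*

Call $W$ a *double well* if $W>0$ on $(-1,1)$ and $W(\pm1)=W'(\pm1)=0$.

**Theorem 4 (half-space theorem).** *Let $W$ be a double well and let $u$ be a solution with $u\to-1$ uniformly as $y\to-\infty$. If $N\le3$, or $\int_0^1W^{-1/p}=\infty$, or $u$ is nondecreasing in $y$, then $u$ depends only on $y$.*

To my knowledge, Corollary 3(i) and Theorem 4 are new in this generality even for $p=2$. The Allen–Cahn case of Theorem 4 is Lee's theorem, because there $|u|\to1$ far from the zero set [HLSWW].

### Method and credit

The rigidity proofs use the stress-energy tensor, which is nonnegative by Modica's estimate [Mo1, CGS]. That combination was used for $N\le3$ in [HLSWW]. The main new ingredient is identity (3.8), which says that the mean height of the interface is almost harmonic in $x'$.

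Theorem 4 also uses Modica's monotonicity formula [Mo2] and a discrete form of Savin's contact-set argument [Sa]. The energy bound in its proof is analogous to the volume bound of Colding and Minicozzi for confined minimal submanifolds [CM].

Theorem 2 rests on two facts: layers of finite width can be stacked without interacting, and catenoids lie in a slab when $N\ge4$. Catenoidal solutions of a related free boundary problem were constructed in [LWW].

## 2. Tools

Solutions satisfy $C^{1,\alpha}$ bounds on unit balls that depend only on $N$, $p$ and $\max|f|$ [DB, To]. Hence sequences of solutions converge in $C^1_{\rm loc}$ after passing to a subsequence, which we do without comment. In particular (G) forces $f(\pm1)=0$.

**Profiles.** Let $Y>0$ be $C^1$ on an interval, and let $\Gamma_Y$ be a primitive of $(p'Y)^{-1/p}$. The *profile* of $Y$ is $G=\Gamma_Y^{-1}$. It satisfies $(G')^p=p'Y(G)$ and $((G')^{p-1})'=Y'(G)$, so
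$$\Delta_pG(w)=Y'(G(w))\,|\nabla w|^p+G'(w)^{p-1}\Delta_pw.\tag{2.1}$$
If $Y$ is $C^1$ up to an endpoint where it vanishes, and $G$ reaches that endpoint in finite time, we continue $G$ as a constant. Then $G\in C^1$ and $(G')^{p-1}$ is Lipschitz.

For a double well we put $\Gamma(t)=\int_0^t(p'W)^{-1/p}$ and denote its profile by $g:\mathbb R\to[-1,1]$. Then $g(y)$ is a solution. We extend a double well by $0$ to $t<-1$.

**Linearization.** If $w_1,w_2\in C^{1,\alpha}$, $|\nabla w_2|=1$ and $|\nabla w_1-\nabla w_2|\le\frac12$, then
$$\Delta_pw_1-\Delta_pw_2=\operatorname{div}\big(A\nabla(w_1-w_2)\big),\qquad |\nabla w_1|^p-1=B\cdot\nabla(w_1-w_2),\tag{2.2}$$
where $A$ is uniformly elliptic and Hölder continuous, and $B$ is bounded.

We need Modica's estimate for merely continuous $f$. We prove it by a two-point argument in the spirit of [AX].

**Lemma 2.1.** *Every solution satisfies $|\nabla u|^p\le p'W(u)$.*

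*Proof.* Fix $\lambda>0$ and let $w=\Gamma_{W+\lambda}(u)$, a bounded function. By (2.1), $\Delta_pw=\beta(1-|\nabla w|^p)$, where $\beta$ is a bounded continuous function of $u$. For $0<\varepsilon<1$ and $K>0$ set
$$\omega(s)=s+\tfrac\varepsilon K(1-e^{-Ks}),\qquad \Psi(x,\bar x)=w(x)-w(\bar x)-\omega(|x-\bar x|).$$
Suppose $\sup\Psi>0$. Replacing $u$ by a limit of translates, we may assume the supremum is attained at $(x_0,\bar x_0)$, with $x_0\ne\bar x_0$. Then $\nabla w(x_0)=\nabla w(\bar x_0)=q\nu$, where $\nu$ is the direction of $x_0-\bar x_0$ and $q=\omega'(|x_0-\bar x_0|)\in(1,2)$.

Near these two points the equation is uniformly elliptic. So $w\in W^{2,s}$ there for all $s<\infty$, and
$$\operatorname{tr}(a\nabla^2w)=\beta|\nabla w|^{2-p}(1-|\nabla w|^p),\qquad a=I+(p-2)\frac{\nabla w\otimes\nabla w}{|\nabla w|^2}.$$
Let $\Sigma$ be the $2N\times N$ matrix with blocks $a(x)^{1/2}$ and $a(\bar x)^{1/2}(I-2\nu\otimes\nu)$. At $(x_0,\bar x_0)$ the blocks differ by $2\sqrt{p-1}\,\nu\otimes\nu$. Thus $\operatorname{tr}(\Sigma^T\nabla^2\Psi\,\Sigma)$ agrees a.e. with a continuous function whose value at $(x_0,\bar x_0)$ is at least
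$$-C(q-1)-4(p-1)\omega''=\big(4(p-1)K-C\big)(q-1).$$
Here $C$ depends only on $p$, $W$ and $\lambda$, so this value is positive for large $K$.

But by Bony's principle [Bo], for each $\delta>0$ we have $\nabla^2\Psi\le\delta I$ on a positive-measure subset of every neighbourhood of the maximum. This is a contradiction, so $\Psi\le0$. Letting $\varepsilon\to0$ shows that $w$ is 1-Lipschitz. Now let $\lambda\to0$. ∎

**Lemma 2.2.** *Let $u$ be a solution and $M(y)=\sup\{u(x',s):x'\in\mathbb R^n,\ s\le y\}$. Then $\frac1{p'}(M')^p-W(M)$ agrees a.e. with a nondecreasing function, whose limits at $\pm\infty$ are $-W(M(\pm\infty))$.*

*Proof.* The maximum of two Lipschitz weak subsolutions of (P) is a weak subsolution. So $M$, viewed on $\mathbb R^N$, is a locally uniform increasing limit of equi-Lipschitz subsolutions $w_k$, each a maximum of finitely many translates of $u$.

Let $\eta\ge0$ be a cutoff and $\varepsilon_k=\max_{\operatorname{supp}\eta}(M-w_k)$. Testing with $\eta(w_k-M+\varepsilon_k)$ gives
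$$\limsup_k\int\eta\,|\nabla w_k|^{p-2}\nabla w_k\cdot\nabla(w_k-M)\le0.$$
By strict monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$, the gradients converge locally in measure. Hence $\mu=(M')^{p-1}\ge0$ satisfies $\mu'\ge W'(M)$ in distributions.

Mollify this inequality, multiply by $\mu_\varepsilon^{p'-1}$, and pass to the limit. This gives $(\mu^{p'}/p')'\ge(W(M))'$, the claimed monotonicity. Consequently $M'$ has limits at $\pm\infty$, and they vanish because $M$ is bounded. ∎

**Lemma 2.3.** *Let $W$ be a double well. Suppose a solution $u$ lies on one side of $g(y-c)$ and touches it at a point where $|u|<1$. Then $u=g(y-c)$ throughout $\{|g(y-c)|<1\}$.*

*Proof.* Near such a point, $v=\Gamma(u)$ satisfies $\Delta_pv=\beta(1-|\nabla v|^p)$ with $\beta$ bounded, and $\nabla v$ is close to $e_N$. By (2.2) and the strong maximum principle [GT, Theorem 8.19], $v=y-c$ nearby. So the contact set is open and closed in $\{|g(y-c)|<1\}$. ∎

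The next observation is in the spirit of [GV].

**Lemma 2.4.** *Let $u$ be a solution and $\phi\le u$ a $C^1$ function on an open set. If $\{\phi=u\}$ is compact and nonempty, there is no $\eta>0$ such that $\Delta_p\phi\ge W'(\phi)+\eta$ weakly near that set.*

*Proof.* Otherwise $\Delta_p\phi\ge\Delta_pu+\eta/2$ on a small neighbourhood $O$ of the contact set. For small $s>0$, the function $(\phi-u+s)_+$ on $O$ is nonzero and compactly supported. Testing with it contradicts the monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$. ∎

**The stress-energy tensor.** Set
$$E=\tfrac1p|\nabla u|^p+W(u),\qquad P=E-|\nabla u|^p,\qquad T=E\,I-|\nabla u|^{p-2}\nabla u\otimes\nabla u.$$
Then $T\nabla u=P\nabla u$. By Lemma 2.1, $P\ge0$ and $E\le p'W(u)$. For compactly supported Lipschitz vector fields $X$,
$$\int T:\nabla X=0.\tag{2.3}$$
Indeed, by convexity $u$ minimizes $w\mapsto\int\frac1p|\nabla w|^p+W'(u)w$ under compactly supported perturbations. For smooth $X$, insert $w=u\circ(\mathrm{id}+sX)^{-1}$ and differentiate at $s=0$. Lipschitz fields follow by approximation.

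## 3. Proof of Theorem 1

### 3.1. Estimates under one uniform limit

In this subsection $W$ is a double well, and $u\not\equiv-1$ is a solution with $u\to-1$ uniformly as $y\to-\infty$.

The monotone quantity in Lemma 2.2 starts at $0$ and ends at $-W(\sup u)\le0$, so it vanishes identically. Hence $\sup u=1$ and, after a vertical translation, $M=g$. Thus
$$u\le g(y),\qquad u(x_j',0)\to0\ \text{ for some sequence }x_j'.\tag{3.1}$$
We will often assume
$$\Gamma(1)=\infty\quad\text{or}\quad u_y\ge0.\tag{H}$$
Under (H), Lemma 2.3 gives
$$u(x'+x_j',y)\to g(y).\tag{3.2}$$

Put $v=\Gamma(u)$, $z=y-v$ and $\Omega=\{|u|<1\}$. Since $u$ vanishes somewhere, letting $\lambda\to0$ in the proof of Lemma 2.1 shows that $v$ is finite and 1-Lipschitz on $\mathbb R^N$. Outside $\Omega$ we have $E=0$ and $T=0$. On $\Omega$ we have $z\ge0$.

For $K>0$, on $\Omega\cap\{z\le K\}$ we have $g(y-K)\le u\le g(y)$. Therefore, on this set,
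$$E\le g'(y)^p+C\big(g(y)-g(y-K)\big)\in L^1(dy).\tag{3.3}$$

Define
$$D=Te_N\cdot\nabla z=P(1-v_y)+|\nabla u|^{p-2}|\nabla'u|^2,$$
so that $0\le D\le CE$. For $i,j\le n$,
$$|T_{iN}|\le\sqrt{ED},\qquad|T_{ij}-E\delta_{ij}|\le D,\qquad P|\nabla'v|\le C_pD.\tag{3.4}$$
The first two bounds are immediate. For the third, let $q=|\nabla v|\le1$ and $\rho=p'W(u)$. If $q\le\frac12$, then $|\nabla'v|\le1-v_y$. If $q\ge\frac12$, use $P=\rho(1-q^p)/p'\le(p-1)\rho(1-v_y)$ to get
$$2P|\nabla'v|\le P^2/\rho+\rho|\nabla'v|^2\le(p-1)P(1-v_y)+C_p\rho q^{p-2}|\nabla'v|^2\le C_pD.$$

Let $\psi_K(s)=(1-s/K)_+$, and define bounded functions on $\mathbb R^n$ by
$$h_K(x')=\int\psi_K(z)E\,dy,\qquad d_K(x')=\int_{\{z<K\}}D\,dy.$$
Put $\sigma=\int(g')^p>0$. By (3.3) and dominated convergence,
$$u(x'+\xi_j,y)\to g(y-c)\quad\Longrightarrow\quad h_K(\cdot+\xi_j)\to\sigma\psi_K(c)\ \text{ pointwise}.\tag{3.5}$$
This includes $c=\infty$, meaning that the limit is $-1$.

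**Lemma 3.1.** *Let $\zeta$ and $\phi\ge0$ be Gaussians or smooth compactly supported functions on $\mathbb R^n$. With $C=C(N,p)$,*
$$\int d_K\zeta^2\le CK^2\int h_K|\nabla\zeta|^2,\tag{3.6}$$
$$-\int h_K\Delta\phi\le C\int d_K\big(|\nabla^2\phi|+K^{-1}|\nabla\phi|\big).\tag{3.7}$$
*If $\sup_\Omega z<K$, the right side of (3.7) bounds $|\int h_K\Delta\phi|$.*

*Proof.* By (3.3), cutoffs at infinity can be removed, so the fields below are admissible in (2.3).

Taking $X=\psi_K(z)\zeta^2e_N$ gives
$$\frac1K\int d_K\zeta^2=2\int\psi_K(z)\,\zeta\,\nabla\zeta\cdot Te_N.$$
Then (3.4) and Cauchy–Schwarz give (3.6).

Next let $\psi$ be smooth and convex, vanishing on $[K,\infty)$, and take
$$X=\psi(z)\nabla\phi-\psi'(z)\phi\,e_N.$$
Since $T(\nabla z-e_N)=-P\nabla v$, (2.3) becomes
$$\int\psi(z)\,T:\nabla^2\phi-\int\psi'(z)P\,\nabla v\cdot\nabla\phi=\int\psi''(z)\,D\phi.\tag{3.8}$$
The right side is nonnegative. Let $\psi$ approximate $\psi_K$, with $|\psi'|\le1/K$, and use (3.4) to obtain (3.7). If $\sup_\Omega z<K$, take $\psi$ affine on the range of $z|_\Omega$. The right side of (3.8) then vanishes. ∎

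**The case $N\le3$.** Here $n\le2$, so there are cutoffs $\zeta_j\to1$ with $\int|\nabla\zeta_j|^2\to0$. By (3.6), $d_K=0$ for every $K$. Hence $\nabla'u=0$. This proves Theorem 4 for $N\le3$.

In general, let $\Phi_t$ be the heat kernel on $\mathbb R^n$, and set
$$\Theta_K(t,\cdot)=\Phi_t*h_K,\qquad\Theta_K^*(t)=\sup\Theta_K(t,\cdot).$$
Then $\Theta_K^*$ is nonincreasing and $|\nabla\Theta_K(t,\cdot)|\le C_Kt^{-1/2}$. Also
$$t|\nabla^2\Phi_t|+\sqrt t\,|\nabla\Phi_t|+t\big|\nabla\sqrt{\Phi_t}\big|^2\le C\Phi_{2t}.$$
So Lemma 3.1 gives, for $t\ge K^2$ and with $C=C(N,p)$,
$$\Phi_t*d_K\le CK^2t^{-1}\Theta_K^*(t),\qquad-\partial_t\Theta_K\le CKt^{-3/2}\Theta_K^*(t).\tag{3.9}$$
If $\sup_\Omega z<K$, the second bound holds for $|\partial_t\Theta_K|$.

### 3.2. Two uniform limits

Let $u$ be as in Theorem 1. Lemma 2.2 gives $W(1)\le W(-1)$. Applied to $-u(x',-y)$, it gives the reverse inequality. So $\frac1{p'}(M')^p=W(M)-W(1)$, which forces $W\ge W(1)$ on $[-1,1]$. Therefore
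$$W(\pm1)=0,\qquad M'=(p'W(M))^{1/p}.\tag{3.10}$$
Since $W'=0$ on $\{W=0\}$, it follows that $M(y)$ is itself a solution satisfying (G).

**Reduction to a double well.** For each layer $(a,b)$, the truncation $\min\{b,\max\{a,u\}\}$ is $C^1$ by Lemma 2.1. It is also a solution. To see this, test (P) with $\varphi\,\theta_\varepsilon(u)$, where $\theta_\varepsilon$ is a Lipschitz cutoff for $(a,b)$ at scale $\varepsilon$. The term containing $\theta_\varepsilon'(u)|\nabla u|^p$ tends to zero, because $W=o(\varepsilon)$ within distance $\varepsilon$ of $a$ and $b$.

As $\nabla u=0$ on $\{W(u)=0\}$, it suffices to show that each truncation depends only on $y$. After an affine change of $u$, we may thus assume that $W$ is a double well. Case (a) was proved in §3.1. In cases (b) and (c) we may assume (H), replacing $u$ by $-u(x',-y)$ if necessary, and normalize as in (3.1).

**A second limit profile.** Applying (3.1) to $-u(x',-y)$ gives $c\ge0$ with $u\ge g(y-c)$, and points $\xi_j$ with $u(\xi_j,c)\to0$. Let $\hat u$ be the limit of $u(x'+\xi_j,y)$. By Lemma 2.3, $\hat u=g(y-c)$ for $y>y_0:=c+\Gamma(-1)$.

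If $y_0$ is finite, then $\hat u=-1$ below $y_0$. This is clear if $u_y\ge0$. If $\Gamma(1)=\infty$, consider the solution equal to $\hat u$ below $y_0$ and to $-1$ above. It tends uniformly to $-1$ as $y\to-\infty$, and its supremum is at most $g(y_0)<1$. By the start of §3.1 it is identically $-1$. So $\hat u=g(y-c)$ everywhere.

**Conclusion.** On $\Omega$ we have $0\le z\le c$. Take $K=c+1$. By (3.9), $|\partial_t\Theta_K|\le Ct^{-3/2}$, so $\Theta_K(t,\cdot)$ converges uniformly as $t\to\infty$. Its gradient tends to zero, so the limit is a constant $\Theta_\infty$.

Evaluate at $x_j'$ and at $\xi_j$. Let $j\to\infty$ using (3.2) and (3.5), and then let $t\to\infty$. We get
$$\sigma=\Theta_\infty=\sigma(1-c/K).$$
Hence $c=0$ and $u=g(y)$. ∎

## 4. Proof of Theorem 4

It remains to show that $u=g(y)$ in the setting of §3.1 under (H). Now $z$ is not known to be bounded.

### Step 1. The density at infinity is one

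Fix $K,\varepsilon>0$. We claim there is $L$ such that
$$h_K(\xi)\le\sigma+\varepsilon+L\int_{|x'-\xi|<L}d_L\quad\text{for all }\xi\in\mathbb R^n.\tag{4.1}$$
Otherwise take $\xi_j$ violating (4.1) with $L=j$. As $h_K$ is bounded, the limit $\tilde u$ of $u(x'+\xi_j,y)$ has $D=0$. So $\tilde u=\tilde u(y)$, and $P=0$ because $v_y=1$ also implies $P=0$. Thus $\Gamma(\tilde u)'=\pm1$ on each component of $\{|\tilde u|<1\}$.

The sign $-1$ is excluded by (H). This is clear if $u_y\ge0$. If $\Gamma(1)=\infty$, it would give $\tilde u(-\infty)=1$, although $\tilde u\le g$. Hence $\tilde u=g(y-c)$ with $0\le c\le\infty$, and (3.5) contradicts the choice of $\xi_j$.

Convolving (4.1) with $\Phi_t$ and using (3.9) gives $\lim_{t\to\infty}\Theta_K^*(t)\le\sigma$.

Conversely, for $t\ge\tau\ge K^2$, (3.9) gives $\Theta_K(t,x_j')\ge\Theta_K(\tau,x_j')-C_K\tau^{-1/2}$. Let $t\to\infty$, using the gradient bound to replace $x_j'$ by $0$ on the left. Then let $j\to\infty$, and finally $\tau\to\infty$. We conclude that
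$$\Theta_K(t,0)\to\sigma\quad\text{for each fixed }K.\tag{4.2}$$

Integrating (3.9) over $[t,\infty)$ also gives $\Theta_K^*(t)\le\sigma+CKt^{-1/2}\Theta_K^*(t)$. So, with $C$ independent of $K$,
$$\Theta_K^*(t)\le\sigma\big(1+CKt^{-1/2}\big)\quad\text{whenever }\sqrt t\ge CK.\tag{4.3}$$

Since $|z|\le CR$ on $B_R$ for $R\ge1$, (4.3) yields
$$\int_{B_R}E\le CR^n.\tag{4.4}$$
Moreover, for fixed $k,A>0$,
$$\int_{\{|x'|\le AR,\ k\le z\le K\}}E=o(R^n)\qquad\text{as }R\to\infty,\ K/R\to0.\tag{4.5}$$
Indeed, for $K\ge k$ this integral is at most $CR^n\big(\Theta_{2K}(R^2,0)-\Theta_k(R^2,0)\big)$, and (4.2) and (4.3) apply.

### Step 2. The interface has sublinear height

Let
$$\theta(r)=r^{-n}\int_{B_r}E,\qquad\theta_1(r)=r^{-n}\int_{B_r}zE,\qquad\Pi=|\nabla u|^{p-2}\Big(\nabla u\cdot\frac{x}{|x|}\Big)^2.$$
Take $\phi$ radial and compactly supported in $\mathbb R^N$, with $\nabla\phi=\gamma(|x|)x$. Use $X=\nabla\phi$ and $X=z\nabla\phi-\phi e_N$ in (2.3), and let $\gamma\to\mathbf 1_{[0,r]}$. Since $\operatorname{tr}T=nE+P$, we obtain
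$$\theta'=r^{-n}\!\int_{\partial B_r}\!\Pi+r^{-n-1}\!\int_{B_r}\!P,\qquad
\theta_1'=r^{-n}\!\int_{\partial B_r}\!z\Pi+r^{-n-1}\!\int_{B_r}\!P\,(z-x\cdot\nabla v).$$
So $\theta$ is nondecreasing, and $\theta_1'\le Cr\theta'$ for $r\ge1$. As $\theta$ is bounded by (4.4), it follows that $\theta_1(R)=o(R)$.

Suppose $|u(x_0)|\le1-\delta$ and $y_0\ge\varepsilon|x_0|$, with $|x_0|$ large. Monotonicity centred at $x_0$ gives $\int_{B_{y_0/4}(x_0)}E\ge c_\delta y_0^n$. Also $z\ge y_0/4$ on this ball, and $zE\ge0$ everywhere. Hence $\theta_1(2|x_0|)\ge c_{\delta,\varepsilon}|x_0|$, which is impossible for large $|x_0|$.

So $|u|\to1$ at infinity in every cone $\{y\ge\varepsilon|x|\}$. By connectedness, $u$ tends to the same value $\iota\in\{\pm1\}$ in all these cones. Set
$$U=\iota u,\qquad Z=y-\iota v,\qquad\mathcal C=\{|u|\le\tfrac12\}.$$
On $\mathcal C$, the height $y$ is bounded below, $Z-y$ is bounded, and $Z\le\varepsilon|x'|+C_\varepsilon$ for every $\varepsilon>0$.

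We will show that
$$Z\le0\quad\text{on }\mathcal C.\tag{4.6}$$
This finishes the proof. At a point where $u=\frac12$ we have $y\ge v>0$, so (4.6) forces $\iota=1$ and $y=v$ there. Lemma 2.3 and (H) then give $u=g(y)$.

### Step 3. Spherical barriers

In Steps 3 and 4, $W$ denotes the double well for $U$, and constants are independent of a small parameter $\kappa>0$.

Fix $\chi\in C^1(\mathbb R)$ with $\chi(t)=2-t$ for $t\ge\frac12$ and $\chi(t)=-2-t$ for $t\le-\frac12$. Let
$$Y=W-\mu\chi,\qquad\mu\in[\Lambda\kappa,2\Lambda\kappa],$$
with $\Lambda$ fixed below. For small $\kappa$ we have $Y\ge\mu/2$ on $[-\frac32,\frac34]$, while $Y(1)<0$. Let $b\in(\frac34,1)$ be the first zero of $Y$ after $-\frac32$. Then
$$Y'=W'+\mu\ \text{ for }|t|\ge\tfrac12,\qquad W'(b)\le-\mu.$$

For each $t\in[\frac12,1]$, the average of $|W(t)-\mu\chi(t)|^{-1/p}$ over $\mu\in[\Lambda\kappa,2\Lambda\kappa]$ is at most $C\kappa^{-1/p}$. So we can choose $\mu$ with
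$$\int_{-3/2}^bY^{-1/p}\le C\kappa^{-1/p}=o(\kappa^{-1}).$$
Let $G$ be the profile of $Y$ with $G(0)=0$. Define
$$\phi_a(x)=G(\kappa^{-1}-|x-a|)$$
on the closed ball on whose boundary it equals $-\frac32$.

This function equals $b$ for $|x-a|\le1/(2\kappa)$. Where $\phi_a<b$, (2.1) gives $\Delta_p\phi_a\ge Y'(\phi_a)-C_0\kappa$, with $C_0$ depending only on $N$, $p$ and $\max W$. Taking $\Lambda=C_0+1$, we get
$$\Delta_p\phi_a\ge W'(\phi_a)+\kappa\quad\text{in }\{|\phi_a|>\tfrac12\}.\tag{4.7}$$

For $\xi\in\mathbb R^n$ take $a=(\xi,\kappa^{-1}+s)$. Let $s(\xi)$ be the supremum of those $s$ for which $\phi_a\ge U$ somewhere. By Step 2, $s(\xi)<\infty$. If $s(\xi)>-\infty$, then $\phi_a$ touches $U$ from below when $s=s(\xi)$. By (4.7) and Lemma 2.4, some contact point $x_\xi$ lies in $\mathcal C$.

On $\{|u|\le\frac34\}$ put $V=\Gamma_Y(U)=\iota v+O(\kappa)$. For $x\in\mathcal C$, the equality $\phi_a(x)=U(x)$ means $|x-a|=\varrho:=\kappa^{-1}-V(x)$. Solving for the larger value of $s$ shows that, for $x\in\mathcal C$ with $|x'-\xi|\le\varrho$,
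$$s(\xi)\ge y-V(x)-\pi,\qquad\pi:=\varrho-\sqrt{\varrho^2-|x'-\xi|^2}\in\big[\tfrac\kappa3|x'-\xi|^2,\ 2\kappa|x'-\xi|^2\big].\tag{4.8}$$
By maximality of $s(\xi)$, the point $x_\xi$ lies on the lower hemisphere, and equality holds in (4.8) there.

### Step 4. Counting contact points

Suppose (4.6) fails, and put $F(\kappa)=\max_{\mathcal C}(Z-\kappa|x'|^2)$. Then $F(\kappa)\ge s_0>0$ for small $\kappa$. By Step 2, $\kappa F(\kappa)\to0$ as $\kappa\to0$. Hence $F(\kappa/12)\le48F(4\kappa)$ along some sequence $\kappa\to0$.

Along this sequence set $S=F(4\kappa)$ and $R=\sqrt{S/\kappa}$. Then $R\to\infty$, $S/R=\kappa R\to0$, and
$$Z\le48S+\tfrac\kappa{12}|x'|^2\quad\text{on }\mathcal C.\tag{4.9}$$
By (4.9), a maximizer for $F(4\kappa)$ has $|x'|\le4R$. Inserting it in (4.8) gives $s(\xi)\ge\frac34S-C\kappa$ for all $|\xi|\le R/4$.

At $x_\xi$ we therefore have $Z\ge\frac12S+\frac\kappa3|x'-\xi|^2$. Together with (4.9), this gives
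$$|x_\xi'|\le CR,\qquad\tfrac12S\le Z(x_\xi)\le CS.\tag{4.10}$$

Let $a_\xi$ be the centre of the touching barrier, and let $\delta_\xi(x)=\kappa^{-1}-|x-a_\xi|$. By the uniform $C^{1,\alpha}$ bounds, there is a fixed $r_0>0$ such that on $B_{8r_0}(x_\xi)$
$$|u|\le\tfrac34,\qquad w:=V-\delta_\xi\ge0,\qquad|\nabla w|\le\tfrac12.$$
By (2.1) and (2.2), $w$ solves $\operatorname{div}(A\nabla w)+B\cdot\nabla w=O(\kappa)$ there, with uniform ellipticity and Hölder bounds on $A$ and a uniform bound on $B$. Also $w(x_\xi)=0$. The Harnack inequality and the interior gradient estimate [GT, Theorems 8.17, 8.18, 8.32] give
$$|\nabla V-\nabla\delta_\xi|\le C\kappa\quad\text{on }B_{r_0}(x_\xi).$$

Suppose another contact point $x_{\bar\xi}$ lies in this ball. There $\nabla V=\nabla\delta_{\bar\xi}$, so $|\nabla\delta_\xi-\nabla\delta_{\bar\xi}|\le C\kappa$. Both $\delta_\xi$ and $\delta_{\bar\xi}$ are bounded there. The identity $a_\xi=x+(\kappa^{-1}-\delta_\xi)\nabla\delta_\xi$ then gives $|\xi-\bar\xi|\le C$.

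Choosing a sufficiently separated net of points $\xi$ in $\{|\xi|\le R/4\}$, we obtain at least $cR^n$ disjoint balls $B_{r_0/2}(x_\xi)$. On each of them $E\ge c$ and $z\le CS$.

Each also contains a ball of fixed radius on which $z\ge k$, for a fixed $k>0$:

- If $\iota=1$, this follows from $z(x_\xi)\ge s_0/2$, since $z$ is 2-Lipschitz.
- If $\iota=-1$, note that $\nabla\delta_\xi\to e_N$ on the ball, by (4.10) and $\kappa R\to0$. So $V_y>0$ and $z_y=1-v_y\ge1$ there. As $z\ge0$, we get $z(x_\xi+\frac{r_0}4e_N)\ge r_0/4$.

Therefore
$$\int_{\{|x'|\le CR,\ k\le z\le CS\}}E\ge cR^n.$$
Since $S/R\to0$, this contradicts (4.5). So (4.6) holds, and Theorem 4 is proved. ∎

## 5. Counterexamples

Write $r=|x'|$. Call a function *admissible* if it depends only on $(r,|y|)$, is nondecreasing in $r$, and is nonincreasing in $|y|$.

**Proposition 5.1.** *Let $N\ge4$, and let $W$ be a double well of finite width with finitely many critical points. Let $t_0\in(0,1)$ be so close to $1$ that $W'<0$ on $[t_0,1)$ and $W(t_0)$ is smaller than every positive critical value of $W$. Then there are an admissible solution $u$ and a number $B\ge\Gamma(1)$ with*
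$$u(0)=t_0,\qquad\lim_{r\to\infty}u=g(B-|y|).$$
*In particular, $u=-1$ outside a horizontal slab, and $u(\cdot,0)$ is not constant.*

For $f(u)=u-u^3$ and $p>2$, every $t_0\in(0,1)$ is allowed.

**Lemma 5.2.** *Let $\omega(r)$ be a nondecreasing radial solution in $\{r<R\}\subset\mathbb R^n$, with $R\le\infty$. If $\omega\to1$ as $r\to R$, then $\omega\equiv1$.*

*Proof.* The function $\frac1{p'}(\omega')^p-W(\omega)$ has derivative $-\frac{n-1}r(\omega')^p$. It is nonpositive at $0$, and its lower limit at $R$ is nonnegative. So $\omega'\equiv0$. ∎

### Proof of Proposition 5.1

**Step 1. An admissible solution with $u(0)=t_0$.**

Assume first that $f$ has bounded variation. Choose a bounded, continuous, strictly increasing function $\beta$ with $f+\beta$ nondecreasing on $[-1,1]$. Fix $R>0$ and $A_+\ge R$, and set
$$A_-=\Gamma(-1),\qquad Q=\{r<R,\ |y|<A_+-A_-\}.$$
For $A\in[A_-,A_+]$, the function $U_A=g(A-|y|)$ is a minimum of two solutions, hence a supersolution. It equals $-1$ on the top and bottom of $Q$, and $U_{A_-}\equiv-1$.

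Let $\mathcal A$ be the closed convex set of continuous admissible functions $\overline Q\to[-1,1]$. For $\phi\in\mathcal A$, let $w=\mathcal S(\phi,A)$ be the unique weak solution of
$$-\Delta_pw+\beta(w)=(f+\beta)(\min\{\phi,U_A\})\ \text{ in }Q,\qquad w=U_A\ \text{ on }\partial Q.$$
Weak comparison gives $-1\le w\le U_A$. Uniqueness shows that $w$ depends only on $(r,|y|)$.

To see that $w$ is admissible, fix $\tau>0$ and compare $w$ with its reflection $\bar w$ in a hyperplane.

- On $Q\cap\{y>\tau\}$, reflect in $\{y=\tau\}$. The right side and the boundary values of $\bar w$ are at least those of $w$. So $\bar w\ge w$.
- On $Q\cap\{x_1>\tau\}$, reflect in $\{x_1=\tau\}$. The right side for $\bar w$ is at most that for $w$, and $\bar w\le U_A=w$ on $\partial Q$. So $\bar w\le w$.

Thus $w\in\mathcal A$. By Hölder estimates up to the boundary [LU] and uniqueness, $\mathcal S$ is compact and continuous. Schauder's theorem gives a fixed point $(w,A)$ of
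$$(\phi,A)\mapsto\Big(\mathcal S(\phi,A),\ \operatorname{proj}_{[A_-,A_+]}\big(A+t_0-\phi(0)\big)\Big).$$
Since $w\le U_A$, it solves (P) in $Q$.

If $w(0)>t_0$, then $A=A_-$ and $w\equiv-1$, which is absurd. If $w(0)<t_0$, then $A=A_+$. Suppose this happens along a sequence $A_+\to\infty$, with $R$ fixed. The limit is an admissible solution in $\{r<R\}$, uniformly Hölder up to the boundary, equal to $1$ there, and at most $t_0$ on the axis. Its limit as $y\to\infty$ contradicts Lemma 5.2.

So $w(0)=t_0$ for large $A_+$. Letting $R\to\infty$ gives the required entire solution.

For general $f$, approximate $W$ in $C^1$ by $\widetilde W_j+j^{-1}(1-t^2)^\gamma$, where $0\le\widetilde W_j\in C_c^\infty(-1,1)$ and $1<\gamma<p$. These are double wells of finite width whose derivatives have bounded variation. Nothing else was used above, so we apply the construction to them and pass to the limit.

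**Step 2. The limit as $r\to\infty$.**

The limit $u_\infty(y)$ is an even solution, nonincreasing in $|y|$, with $t_1:=u_\infty(0)\ge t_0$. It satisfies
$$\tfrac1{p'}|u_\infty'|^p=W(u_\infty)-W(t_1).$$
So $u_\infty(\infty)$ is a critical point of $W$ with critical value $W(t_1)\le W(t_0)$. By the choice of $t_0$, $W(t_1)=0$, that is, $t_1=1$.

Hence either $u_\infty=g(B-|y|)$ with $B\ge\Gamma(1)$, and we are done, or $u_\infty\equiv1$. We assume $u_\infty\equiv1$ and derive a contradiction.

**Step 3. For each $H$, we have $u=1$ on $\{|y|\le H\}$ for all large $r$.**

For small $\lambda>0$ define $b=b(\lambda)\in(t_0,1)$ by $W(b)=\lambda$. By Fubini's theorem,
$$\int_0^\varepsilon\!\!\int_{t_0}^{b(\lambda)}(W-\lambda)^{-1/p}\,dt\,d\lambda=p'\int_{t_0}^1\Big(W^{1/p'}-(W-\varepsilon)_+^{1/p'}\Big)dt\le p'\varepsilon\int_{t_0}^1W^{-1/p}dt.$$
So there are $L>0$ and a sequence $\lambda\to0$ with
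$$\int_{t_0}^b(W-\lambda)^{-1/p}\le L.\tag{5.1}$$
From now on $\lambda$ belongs to this sequence. On $[t_0,b]$ let
$$Y(t)=\tfrac12(W(t)-\lambda)-\frac1{4L}\int_t^b(W-\lambda)^{1/p'}.$$
Since $W$ decreases there, (5.1) gives $\frac14(W-\lambda)\le Y\le\frac12(W-\lambda)$. So the profile $G$ of $Y$ rises from $t_0$ to $b$ on an interval of length at most $4L$, which we take to end at $0$.

Put $s_1=4Lnp'$ and $\phi_a=G(s_1-|x-a|)$. This function is defined on a ball of radius at most $R_0=s_1+4L$ and equals $t_0$ on its boundary. Using $(G')^{p-1}\le p'(W(G)-\lambda)^{1/p'}$ in (2.1), we get
$$\Delta_p\phi_a\ge\tfrac12W'(\phi_a)\ge W'(\phi_a)+\eta\quad\text{for some }\eta>0.$$

Choose $\bar r$ with $u>t_0$ on $\{|y|\le H+R_0,\ r\ge\bar r\}$. Let $a$ lie in $\{|y|\le H,\ r\ge\bar r+R_0\}$. Slide the barrier horizontally along a radial ray, from infinity, where it lies strictly below $u$, to the centre $a$. By Lemma 2.4 there is no first contact, so $u(a)>b$. As $R_0$ is independent of $\lambda$, letting $\lambda\to0$ gives $u(a)=1$.

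**Step 4. A profile crossing the whole layer.**

Fix a nondecreasing $\chi\in C^1(\mathbb R)$ with $\chi=-1$ on $(-\infty,-\frac12]$ and $\chi=1$ on $[t_0,\infty)$. Now let
$$Y=\Big(1-\lambda\frac{1+\chi}2\Big)(W-\lambda\chi)\quad\text{on }(-\infty,b].$$
Thus:

- $Y=W+\lambda$ on $(-\infty,-\frac12]$;
- $Y=W+O(\lambda)$ in $C^1([-\frac12,t_0])$;
- $Y=(1-\lambda)(W-\lambda)$ on $[t_0,b]$.

Let $G:\mathbb R\to(-\infty,b]$ be its profile, first reaching $b$ at $0$. By finite width and (5.1), there is $\ell$, independent of small $\lambda$, such that $G<-1$ on $(-\infty,-\ell]$.

For each $\kappa>0$ and all sufficiently small $\lambda$, there is $\eta>0$ with
$$((G')^{p-1})'+\kappa(G')^{p-1}\ge W'(G)+\eta\quad\text{a.e.}\tag{5.2}$$
In the first range, $Y'=W'$ and $Y\ge\lambda$. In the second, $G'$ is bounded below independently of $\lambda$, which absorbs the $O(\lambda)$ error. In the third, $Y'-W'=-\lambda W'>0$. Where $G$ is constant, $W'(b)<0$.

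**Step 5. Sliding a mean-convex surface of bounded height.**

By Step 3, choose $r_1\ge1$ with $u=1$ on $\{y=0,\ r\ge r_1\}$, and put $r_2=r_1+\ell$. Fix any $m>0$ and set
$$\varphi(r)=m\big(r_2^{-1/2}-r^{-1/2}\big)<m.$$
By Step 3 again, choose $R>r_2+1$ with $u=1$ on $\{r=R,\ 0\le y\le m\}$. Let $O=\{r_1<r<R,\ 0<y<m\}$.

For $s\in[-m-\ell,-\ell]$, let $\delta_s$ be the distance in the $(r,y)$-plane to the closed convex set
$$\mathcal K_s=\{r>0,\ y\le s+\varphi(r)\}.$$
Take a point of $\overline O\setminus\mathcal K_s$. Let $r_*\ge r$ be the first coordinate of its nearest point in $\mathcal K_s$, and let $\tan\vartheta=\varphi'(r_*)$. The boundary curve has curvature $k=\frac32r_*^{-1}\sin\vartheta\cos^2\vartheta$ there. The Laplacian in $\mathbb R^N$ therefore satisfies
$$\Delta\delta_s=\frac k{1+k\delta_s}-\frac{(N-2)\sin\vartheta}r\le\Big(\frac32-(N-2)\Big)\frac{\sin\vartheta}{r_*}<0.$$
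This is the only place where $N\ge4$ is needed. Since $r_*$ stays in a compact subset of $(0,\infty)$, we have $\Delta\delta_s\le-\kappa<0$ uniformly.

Choose $\lambda$ so that (5.2) holds with this $\kappa$. Then $\phi_s=G(-\delta_s)$ is $C^1$ and satisfies $\Delta_p\phi_s\ge W'(\phi_s)+\eta$ in $O$.

On the sides $y=0$ and $r=R$ of $O$, we have $\phi_s\le b<1=u$. On the sides $y=m$ and $r=r_1$, we have $\delta_s\ge\ell$, so $\phi_s<-1\le u$. For $s=-m-\ell$ we have $\phi_s<-1$ on all of $\overline O$.

Increase $s$ to $-\ell$. By Lemma 2.4 there is no first contact. Hence
$$u(r_2+1,y)>t_0\quad\text{for }0\le y\le\varphi(r_2+1)-\ell.$$
Since $m$ is arbitrary and $r_2,\ell$ do not depend on it, this holds for all $y\ge0$.

So $\omega(r)=\lim_{y\to\infty}u$ is a nondecreasing radial solution with $\omega(0)\le t_0\le\omega(r_2+1)$. Its limit at infinity is a critical point of $W$ in $[t_0,1]$, hence equals $1$. This contradicts Lemma 5.2. ∎

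### Proof of Theorem 2

By (3.10), there is a nondecreasing solution $M(y)$ satisfying (G). Let $(a,b)$ be a layer of finite width. After an affine change of the unknown, Proposition 5.1 gives a solution $u_0$ with values in $[a,b]$, equal to $a$ for $|y|\ge H$, and not constant on $\{y=0\}$.

The function $M$ takes the value $a$ at some $y_0$. This is clear if $a>-1$, and follows from finite width if $a=-1$. By (3.10), $M'(y_0)=0$. Define
$$u(x',y)=\begin{cases}M(y_0+y+H),&y\le-H,\\ u_0(x',y),&|y|\le H,\\ M(y_0+y-H),&y\ge H.\end{cases}$$
The pieces match in $C^1$, so $u$ is a solution. It satisfies (G) and is not a function of $y$ alone. By (G), it is not a function of any other single linear coordinate either. ∎

### Proof of Corollary 3

(i) At each zero $a$ of $W$ we have $W'(a)=0$, so $W(t)^{1/p}\le C|t-a|^{2/p}\le C|t-a|$. All layers therefore have infinite width, and Theorem 1 gives $u=u(y)$. Conservation of energy gives $|u'|=(p'W(u))^{1/p}$. By the preceding bound and Gronwall's inequality, $u$ never reaches a zero of $W$. So $u'$ never vanishes, and $u'>0$ by (G).

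(ii) If $p\le2$ or $N\le3$, apply (i) or Theorem 1(a). Let $p>2$ and $N\ge4$. By (3.10) and $(h_f)$, $W$ vanishes exactly quadratically at $\pm1$, so $W^{-1/p}$ is integrable there. It is also integrable at interior zeros, because $M$ crosses them in finite time. Every layer thus has finite width, and Theorem 2 applies. ∎
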